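\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\hull#1{\langle#1\rangle}
\def\cc{\mathfrak c}
\def\CSS{\mathbf{CSS}}
\def\ZFC{\mathbf{ZFC}}
\def\Hom{\operatorname{Hom}}
\def\F{\mathbb F_2}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Q{\mathbb Q}
\def\M{\mathcal M}

\begin{document}

\title[Separability of Closed Subgroups in Products]{Separability of Closed Subgroups in Products of Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
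We study products of topological groups all of whose closed subgroups are separable. We prove in $\ZFC$ that for every $n\geq1$ there is a Boolean group $G$ such that $G^n$ is countably compact and has only separable closed subgroups, while $G^{n+1}$ has a closed subgroup of density $\cc$.

We also construct in $\ZFC$ a pseudocompact group with only separable closed subgroups whose product with $\R$ has a closed non-separable subgroup. It follows that a locally compact group is strongly separable if and only if it is separable and its identity component is compact. Together with two shorter results, these theorems settle several problems of Leiderman and Tkachenko without additional axioms.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Comfort and Itzkowitz \cite{CIt} proved that separability passes from a locally compact group to its closed subgroups. It does not do so for pseudocompact groups, as Leiderman, Morris, and Tkachenko showed in \cite{LMT}. Leiderman and Tkachenko \cite{LT} therefore singled out the groups in which it does, and asked how they behave under products.

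\begin{definition}
A topological group belongs to the class $\CSS$ if each of its closed subgroups is separable. A topological group $G$ is \emph{strongly separable} if $G\times H\in\CSS$ for every $H\in\CSS$.
\end{definition}

It is shown in \cite{LT} that separable compact groups and countable groups are strongly separable. On the other hand, assuming $2^{\omega_1}=\cc$, the same paper gives two pseudocompact groups in $\CSS$ whose product is not in $\CSS$, and a similar pair of locally convex spaces. Its authors ask whether the assumption can be removed. They also ask whether all separable locally compact groups, the real line, or the free topological group on $[0,1]$ are strongly separable \cite[Problem~1]{LT}.

The closest later work known to us is that of Xiao, S\'anchez, and Tkachenko \cite{XST}. As we recall it, it gives a $\ZFC$ counterexample to productivity among precompact groups, a pair of countably compact counterexamples under $\mathbf{MA}+\neg\mathbf{CH}$, and a consistent negative answer for the real line. We could not consult its text, so this summary may be imprecise. No proof below depends on it.

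Countable compactness is the difficult case. The examples of \cite{LT} lie in $2^{\omega_1}$, and if $\mathfrak p>\omega_1$, then every separable countably compact subgroup of $2^{\omega_1}$ is compact. Only recently did Peng and Zhou \cite{PZ} obtain in $\ZFC$ a separable countably compact group outside $\CSS$. Our main theorem solves the product problem for countably compact groups in $\ZFC$. A single group suffices, and the first power at which the property fails can be prescribed.

\begin{thmA}\label{ThA}
For every integer $n\geq1$ there is a Boolean topological group $G$ without non-trivial convergent sequences such that
\begin{enumerate}
\item $G^n$ is countably compact and belongs to $\CSS$;
\item $G^{n+1}$ contains a closed subgroup of density $\cc$.
\end{enumerate}
\end{thmA}

The density in (2) is the largest possible, since a separable group has weight at most $\cc$.

We start from the idea of \cite{PZ}. There, the countably compact group of Hru\v{s}\'ak, van Mill, Ramos-Garc\'ia, and Shelah \cite{HMRS} is retopologized by $\cc$ characters chosen by transfinite recursion. These characters remain linearly independent on one countable subgroup, which is consequently dense in a whole Cantor cube. We apply this principle to all subgroups at once. For each suitable subgroup $E$ we adjoin a sequence on which the characters satisfy exactly the same linear relations as on $E$. The sequence then topologically generates the closure of $E$.

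There are $2^\cc$ such steps and only $\cc$ characters, and each step restricts the characters further. The main task is to show that they still separate points. For this we give each character a guess in advance. A pressing-down argument shows that each step overrules only non-stationarily many of the relevant guesses.

The second part of the paper concerns strongly separable groups.

\begin{thmA}\label{ThB}
For every uncountable subgroup $A$ of $\R^\omega$ there is a pseudocompact abelian group $H\in\CSS$ such that $A\times H\notin\CSS$. Consequently:
\begin{enumerate}
\item none of $\R$, $\mathbb Z^\omega$, and the free topological group on $[0,1]$ is strongly separable;
\item a locally compact group is strongly separable if and only if it is separable and its identity component is compact.
\end{enumerate}
\end{thmA}

This answers all three parts of \cite[Problem~1]{LT} in $\ZFC$. The group $H$ cannot be countably compact, by \cite[Proposition~2.2]{LT}. In Proposition~\ref{cosmic} we extend that result to factors with a countable network, which answers \cite[Problem~3]{LT}.

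Finally, the original examples of \cite{LT} need no additional axiom either. Here a small change in their argument is enough, and we claim no priority for the statement about groups.

\begin{thmA}\label{ThC}
There are pseudocompact Boolean groups in $\CSS$ whose product contains a closed non-separable $\sigma$-compact subgroup. There are also two pseudocomplete locally convex spaces, all of whose closed vector subspaces are separable, whose product contains a closed non-separable $\sigma$-compact vector subspace.
\end{thmA}

\subsection{Notation and Terminology}

We work in $\ZFC$, and topological groups are Hausdorff. We put $\lambda=2^\cc$, so that $\lambda^\cc=\lambda$ and $\operatorname{cf}(\lambda)>\cc$. Limit ordinals are non-zero. For stationary sets we refer to \cite{Jech}. Results of \cite{LT} are numbered as in its arXiv version.

Boolean groups are treated as vector spaces over $\F=2=\{0,1\}$. A \emph{character} of a Boolean group $W$ is an element of $\Hom(W,2)$, and this group carries the topology of pointwise convergence. Matrices over $\F$ act on tuples of elements of $W$ in the usual way. In particular, $av=\sum_j a_jv_j$ for $a\in\F^s$ and $v\in W^s$.

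The subgroup generated by $X$ is $\hull X$. We write $\T=\R/\mathbb Z$, and $\widehat C$ is the dual of a compact abelian group $C$. A \emph{$\pi$-network} of a space is a family of non-empty sets such that every non-empty open set contains one of them.

\subsection{Some Lemmas}

The first lemma is the standard fact behind the density argument of \cite{PZ}.

\begin{lemma}\label{closure}
Let the topology of a Boolean group $V$ be induced by a subgroup $X$ of $\Hom(V,2)$. Then the closure of a subgroup $E$ is the intersection of the kernels of those $\chi\in X$ that vanish on $E$.
\end{lemma}

\begin{proof}
If $v\notin\overline E$, there are $\chi_1,\dots,\chi_k\in X$ such that $(\chi_j(v))_j$ is not in the image of $E$ in $\F^k$. Some linear combination of the $\chi_j$ then vanishes on $E$ but not at $v$. The other inclusion holds because the kernels are closed.
\end{proof}

The next lemma is due to Engelking and Kar{\l}owicz \cite{EK}.

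\begin{lemma}\label{EK}
There are functions $g_\iota:\lambda\to\omega$, $\iota<\cc$, such that every function from a countable subset of $\lambda$ to $\omega$ extends to some $g_\iota$.
\end{lemma}

\begin{proof}
Identify $\lambda$ with $\mathcal P(\cc)$. Given a countable $Z\subseteq\cc$ and a function $u$ from a countable subset of $\mathcal P(Z)$ to $\omega$, let $g(A)=u(A\cap Z)$ when this is defined, and $g(A)=0$ otherwise. There are $\cc$ pairs $(Z,u)$. They suffice, since countably many distinct subsets of $\cc$ have distinct traces on some countable $Z$.
\end{proof}

The last lemma adapts the main combinatorial device of \cite[Section~4]{HMRS}. A version with $2^\cc$ ultrafilters was used by Tomita and Trianon-Fraga \cite{TT}. We need finite subgroups in place of single elements, so we give the proof.

\begin{lemma}\label{ultra}
There are free ultrafilters $p_\xi$ on $\omega$, $\xi<\lambda$, with the following property. Let $W$ be a Boolean group, $F\leq W$ a finite subgroup, $S\subseteq\lambda$ a countable set, and $N<\omega$. For each $\xi\in S$, let $W_{\xi,m}$, $m<\omega$, be subgroups of $W$ of dimension at most $N$ whose sum is direct. Then there are $U_\xi\in p_\xi$, $\xi\in S$, such that the sum
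\[
F+\sum_{\xi\in S}\ \sum_{m\in U_\xi}W_{\xi,m}
\]
is direct.
\end{lemma}

\begin{proof}
Let $\{J_\iota:\iota<\cc\}$ be an independent family of subsets of $\omega$. Choose free ultrafilters $q_\xi$ such that $J_\iota\in q_\xi$ if and only if $g_\iota(\xi)=0$. Let $S\subseteq\lambda$ be countable. By Lemma~\ref{EK}, for each $\xi\in S$ some $J_\iota$ belongs to $q_\xi$ and to no other $q_\eta$ with $\eta\in S$. Enumerating these sets and subtracting from each its predecessors, we obtain pairwise disjoint sets $A_\xi\in q_\xi$, $\xi\in S$.

Partition $\omega$ into consecutive intervals $I_k$ with $|I_k|=(k+1)(a_k+1)$, where $a_k=\sum_{j<k}|I_j|$. The family
\[
\mathcal B=\Bigl\{B\subseteq\omega:\sup_k\frac{|I_k\setminus B|}{a_k+1}<\infty\Bigr\}
\]
is a filter containing the cofinite sets, and each of its members meets almost every $I_k$. Let $p_\xi$ be an ultrafilter containing $\mathcal B$ and all the sets $\bigcup_{k\in A}I_k$ with $A\in q_\xi$.

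Now let the data of the lemma be given. We treat the intervals in order, skipping those whose index lies in no $A_\xi$. Suppose $k\in A_\xi$, and let $F_k$ be the sum of $F$ and all subgroups retained at earlier steps. Then $\dim F_k\leq\dim F+Na_k$. If $\bigoplus_{m\in I_k}W_{\xi,m}$ contains a non-zero element of $F_k$, delete an index $m$ at which that element has a non-zero component. This lowers the dimension of the intersection with $F_k$. After at most $\dim F_k$ deletions the intersection is trivial, and we retain the remaining $W_{\xi,m}$ with $m\in I_k$.

The set $B$ of indices that are never deleted belongs to $\mathcal B$. The sets $U_\xi=B\cap\bigcup_{k\in A_\xi}I_k$ are as required.
\end{proof}

\section{Proof of Theorem \ref{ThA}}\label{s2}

We first prepare the guesses. We then define the abstract group, construct its characters, and prove that there are enough of them. The topological properties follow at the end.

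\subsection{Guessing Characters}

Fix pairwise distinct points $r_i\in2^\omega$, $i<\cc$.

\begin{lemma}\label{guess}
Let $W$ be a Boolean group with $|W|\leq\lambda$. There are characters $\Psi_i$ of $W$, indexed by the limit ordinals $i<\cc$, with the following property. For every continuous map $r\mapsto\psi_r$ from $2^\omega$ to $\Hom(W,2)$ and every countable $A\subseteq W$, there are a regular uncountable $\theta\leq\cc$ and a stationary set $\Sigma\subseteq\theta$ of limit ordinals such that
\[
\Psi_i|_A=\psi_{r_i}|_A\qquad\text{for all }i\in\Sigma.
\]
\end{lemma}

\begin{proof}
Identify a basis $\mathfrak B$ of $W$ with a subset of $\lambda$. List as $(\iota_\tau,z_\tau)$, $\tau<\cc$, all pairs consisting of an ordinal $\iota<\cc$ and a continuous map $z:2^\omega\to2^\omega$.

Let $\mu<\cc$ be an infinite cardinal. By Ulam's theorem, the limit ordinals between $\mu$ and $\mu^+$ can be split into $\mu^+$ stationary subsets of $\mu^+$. Assign a different piece $\Sigma_\tau$ to each $\tau$ with $\max\{|\tau|,\omega\}=\mu$. Doing so for all $\mu$, we obtain pairwise disjoint sets $\Sigma_\tau\subseteq\cc$, $\tau<\cc$, each stationary in a regular uncountable cardinal at most $\cc$. For $i\in\Sigma_\tau$, define
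\[
\Psi_i(b)=z_\tau(r_i)\bigl(g_{\iota_\tau}(b)\bigr)\qquad(b\in\mathfrak B).
\]
For all other limit ordinals $i$, put $\Psi_i=0$.

Given $\psi$ and $A$, we may assume that $A\subseteq\mathfrak B$. Choose $\iota$ such that $g_\iota$ is injective on $A$. Define $z(r)(g_\iota(b))=\psi_r(b)$ for $b\in A$, and let the other coordinates of $z(r)$ be $0$. Then $z$ is continuous, so $(\iota,z)=(\iota_\tau,z_\tau)$ for some $\tau$. Take $\Sigma=\Sigma_\tau$.
\end{proof}

\begin{lemma}\label{fodor}
Let $\theta$ be regular and uncountable, and let $(Y_i)_{i<\theta}$ be an increasing sequence of sets of cardinality less than $\theta$, continuous at limit ordinals. Let $\Sigma\subseteq\theta$ consist of limit ordinals, and let $y_i$, $i\in\Sigma$, be pairwise distinct. Then $\{i\in\Sigma:y_i\in Y_i\}$ is non-stationary in $\theta$.
\end{lemma}

\begin{proof}
If $i\in\Sigma$ and $y_i\in Y_i$, then $y_i\in Y_j$ for some $j<i$. If this happened for stationarily many $i$, Fodor's lemma would give a single $Y_j$ containing $\theta$ of the $y_i$.
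\end{proof}

\subsection{The Underlying Group}

Fix $n\geq1$. For $1\leq s\leq n$, let $\M_s$ be the finite Boolean group of $(n+1)\times s$ matrices over $\F$. Choose numbers $s_\xi\in\{1,\dots,n\}$, $\xi<\lambda$, so that each value occurs $\lambda$ times. Let $V$ be the Boolean group whose basis consists of the entries, all distinct, of tuples
\begin{gather*}
\ell_\gamma=(\ell_{\gamma,0},\dots,\ell_{\gamma,n})\in V^{n+1}\quad(\gamma<\cc),\\
e_\xi,\ d_\xi(m)\in V^{s_\xi}\quad(\xi<\lambda,\ m<\omega).
\end{gather*}
Let $B_\xi$ be the countable set of entries of $e_\xi$ and of all $d_\xi(m)$. Let $V_\xi$ be generated by all $\ell_{\gamma,k}$ together with $\bigcup_{\eta<\xi}B_\eta$. Every element of $\hull{B_\xi}^{n+1}$ has a unique expression
\begin{equation}\label{block}
Me_\xi+\sum_m M_md_\xi(m),
\end{equation}
where $M,M_m\in\M_{s_\xi}$ and almost all $M_m$ are zero. Put
\[
L=\hull{\ell_\gamma:\gamma<\cc}\leq V_0^{n+1},\qquad W=V^{n+1}/L.
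\]
We identify characters of $W$ with characters of $V^{n+1}$ that vanish on $L$.

The $n+1$ entries of a non-zero element of $L$ are linearly independent. If $M\in\M_s$ and $v\in V^s$, the entries of $Mv$ span a space of dimension at most $s\leq n$. Hence
\begin{equation}\label{rank}
Mv\in L\ \Longrightarrow\ Mv=0.
\end{equation}
This is what distinguishes the $n$th power from the next one.

\begin{definition}
Let $1\leq s\leq n$. A sequence $f:\omega\to V^s$ is \emph{free} if $\sum_mM_mf(m)\notin L$ whenever the matrices $M_m\in\M_s$ are almost all zero but not all zero.
\end{definition}

\begin{lemma}\label{free}
Let $1\leq s\leq n$.
\begin{enumerate}
\item If $u:\omega\to V^s$ and $m\mapsto au(m)$ is injective for every non-zero $a\in\F^s$, then $u$ has a free subsequence.
\item If $E\leq V^s$ and $aE$ is infinite for every non-zero $a\in\F^s$, then $E$ contains a free sequence.
\end{enumerate}
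\end{lemma}

\begin{proof}
(1) Let $M\in\M_s$ be non-zero. It has a non-zero row, so $M(u(m)-u(m'))\neq0$ for $m\neq m'$. By \eqref{rank}, the map $m\mapsto Mu(m)+L$ is injective. Thus, for each finite subgroup $F$ of $W$, almost all $m$ satisfy $Mu(m)+L\notin F$ for every $M\neq0$. Choose the terms $f(k)$ of the subsequence successively in this way, taking for $F$ the subgroup generated by all $Mf(j)+L$ with $j<k$. Considering the last non-zero matrix in a sum shows that $f$ is free.

(2) For $a\neq0$, the subgroup $E_a=\{v\in E:av=0\}$ has infinite index in $E$. By Neumann's lemma \cite{Neu}, no group is a finite union of cosets of subgroups of infinite index. We can therefore choose $u(m)\in E$ outside all the cosets $u(m')+E_a$ with $m'<m$ and $a\neq0$. Now apply (1).
\end{proof}

An \emph{$s$-task} is a pair $(E,f)$, where $E\leq V^s$, $|E|\leq\cc$, and $f$ is a free sequence in $E$. There are at most $\lambda^\cc=\lambda$ tasks. Each $s$-task lies in $V_\xi^s$ for all sufficiently large $\xi$, since $\operatorname{cf}(\lambda)>\cc$.

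List the $s$-tasks along $\{\xi:s_\xi=s\}$, each $\lambda$ times. Whenever the task listed at $\xi$ does not lie in $V_\xi^s$, replace it by a fixed task in $V_0^s$, which exists by Lemma~\ref{free}(2). We obtain $s_\xi$-tasks $(E_\xi,f_\xi)$, $\xi<\lambda$, such that $E_\xi\subseteq V_\xi^{s_\xi}$ and every task occurs at cofinally many $\xi$.

\subsection{Construction of the Topology}

For limit $i<\cc$, let $\Psi_i$ be the character of $W$ given by Lemma~\ref{guess}. Put $\Psi_0=0$. For $\gamma<\cc$, let $\Psi_{\gamma+1}(w_0,\dots,w_n)$ be the coefficient of $\ell_{\gamma,0}$ in $w_0$ plus the coefficient of $\ell_{\gamma,1}$ in $w_1$. Thus every $\Psi_i$ vanishes on $L$.

We define characters $\Phi_i$ of $V^{n+1}$, for all $i<\cc$ simultaneously, by recursion on $\xi$. On $V_0^{n+1}$, put $\Phi_i=\Psi_i$. At limit stages take unions.

Suppose that all $\Phi_i$ are defined on $V_\xi^{n+1}$, and write $\M=\M_{s_\xi}$. By \eqref{block}, it is enough to define $\Phi_i(Me_\xi)$ and $\Phi_i(Md_\xi(m))$, linearly in $M\in\M$. First put
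\begin{equation}\label{limit}
\Phi_i(Me_\xi)=p_\xi\text{-}\lim_m\Phi_i(Mf_\xi(m)).
\end{equation}

Next, suppressing $\xi$ from the notation, consider the linear maps
\begin{align*}
\varepsilon_i&:\M\to\Hom(E_\xi,2),&\varepsilon_i(M)&=(\Phi_i\circ M)|_{E_\xi},\\
h_i&:\M\to2^\omega,&h_i(M)&=\bigl(\Psi_i(Md_\xi(m))\bigr)_{m<\omega}.
\end{align*}
For $i\leq\cc$, put $Y_i=\sum_{j<i}\varepsilon_j(\M)$. This is a continuous increasing sequence, and $|Y_i|\leq\max\{|i|,\omega\}$. We construct an injective linear map $T:Y_\cc\to2^\omega$ by recursion on $i$. Suppose that $T$ is defined on $Y_i$. Call $i$ \emph{good at $\xi$} if
\begin{equation}\label{good}
\varepsilon_i(M)\notin Y_i\quad\text{and}\quad h_i(M)\notin T(Y_i)
\qquad\text{for all non-zero }M\in\M.
\end{equation}
If $i$ is good, the rule $T(\varepsilon_i(M))=h_i(M)$ defines an injective linear extension of $T$ to $Y_{i+1}$. Otherwise take any injective linear extension. One exists because $Y_{i+1}/Y_i$ is finite and $|T(Y_i)|<\cc$. Finally, put
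\begin{equation}\label{dense}
\bigl(\Phi_i(Md_\xi(m))\bigr)_{m<\omega}=T(\varepsilon_i(M)).
\end{equation}
This completes the recursion. Note that
\begin{equation}\label{obey}
\Phi_i(Md_\xi(m))=\Psi_i(Md_\xi(m))\quad\text{whenever $i$ is good at $\xi$.}
\end{equation}

Write $\Phi_i(w_0,\dots,w_n)=\sum_{k\leq n}x_{i,k}(w_k)$, where the $x_{i,k}$ are characters of $V$. Let $G$ be $V$ with the topology induced by all the $x_{i,k}$. Then $w(G)\leq\cc$, and each $\Phi_i$ is continuous on $G^{n+1}$. For $1\leq s\leq n$, the topology of $G^s$ is induced by the group $X_s$ of all finite sums $\sum_i\Phi_i\circ M_i$ with $M_i\in\M_s$. We have not yet shown that $G$ is Hausdorff.

\begin{lemma}\label{tasks}
For every $\xi<\lambda$, the following hold in $G^{s_\xi}$.
\begin{enumerate}
\item The point $e_\xi$ is a $p_\xi$-limit of $f_\xi$.
\item The closure of $E_\xi$ equals the closure of $\hull{d_\xi(m):m<\omega}$. In particular, it is separable.
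\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{limit}. For (2), let $\chi\in X_{s_\xi}$. By \eqref{dense} and linearity,
\[
\bigl(\chi(d_\xi(m))\bigr)_{m<\omega}=T(\chi|_{E_\xi}).
\]
Since $T$ is injective, $\chi$ vanishes on $E_\xi$ if and only if it vanishes at every $d_\xi(m)$. Apply Lemma~\ref{closure}.
\end{proof}

\subsection{Separation of Points}

The following proposition is the heart of the proof.

\begin{proposition}\label{separate}
We have $\bigcap_{i<\cc}\ker\Phi_i=L$.
\end{proposition}

\begin{proof}
Each $\Phi_i$ agrees with $\Psi_i$ on $L$, and so vanishes there. Fix $w\in V^{n+1}\setminus L$. We shall find $i$ with $\Phi_i(w)=1$.

Closing off in $\omega$ steps, choose a countable subset $A$ of the basis of $V$ such that $w\in\hull A^{n+1}$ and, whenever $A$ meets $B_\xi$, we have $B_\xi\subseteq A$ and $f_\xi(m)\in\hull A^{s_\xi}$ for all $m$. Put $S=\{\xi:B_\xi\subseteq A\}$.

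\medskip
\emph{Step 1: a Cantor set of characters.} For $\xi\in S$ and $m<\omega$, let $W_{\xi,m}$ be the image in $W$ of
\[
\bigl\{M(f_\xi(m)+e_\xi)+M'd_\xi(m):M,M'\in\M_{s_\xi}\bigr\}.
\]
Suppose that a finite sum $\sum_m\bigl(M_m(f_\xi(m)+e_\xi)+M'_md_\xi(m)\bigr)$ lies in $L$. Both $L$ and all $M_mf_\xi(m)$ lie in $V_\xi^{n+1}$, so the component of this sum in $\hull{B_\xi}^{n+1}$ vanishes. Hence all $M'_m$ are zero and $\sum_mM_mf_\xi(m)\in L$. By freeness, all $M_m$ are zero too. Thus $W_{\xi,m}\cong\M_{s_\xi}\times\M_{s_\xi}$, and for each $\xi$ the sum of these groups is direct.

Lemma~\ref{ultra}, with $N=2n(n+1)$, gives sets $U_\xi\in p_\xi$ for which the sum
\begin{equation}\label{sum}
\hull{w+L}+\sum_{\xi\in S}\ \sum_{m\in U_\xi}W_{\xi,m}
\end{equation}
is direct. For $\xi\in S$, choose pairwise distinct numbers $m(\xi,M,t)\in U_\xi$, where $0\neq M\in\M_{s_\xi}$ and $t<\omega$, such that the set of all these numbers is not in $p_\xi$. For $m=m(\xi,M,t)$, fix a character $\chi_{\xi,m}$ of $W_{\xi,m}$ that takes the value $1$ at the images of both $M(f_\xi(m)+e_\xi)$ and $Md_\xi(m)$.

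For $r\in2^\omega$, define a character $\psi_r$ of $W$ as follows. Put $\psi_r(w)=1$. On $W_{\xi,m}$ with $m=m(\xi,M,t)$, let $\psi_r=r(t)\chi_{\xi,m}$. On the remaining summands of \eqref{sum}, and on a fixed complement of \eqref{sum} in $W$, let $\psi_r=0$. Each value of $\psi_r$ depends on finitely many coordinates of $r$, so $r\mapsto\psi_r$ is continuous. For $\xi\in S$ and $M\in\M_{s_\xi}$, we have:
\begin{enumerate}
\item[(a)] $\psi_r(Me_\xi)=p_\xi\text{-}\lim_m\psi_r(Mf_\xi(m))$;
\item[(b)] if $M\neq0$, then each of the sequences $(\psi_r(Mf_\xi(m)))_m$ and $(\psi_r(Md_\xi(m)))_m$ determines $r$.
\end{enumerate}
Indeed, $\psi_r$ vanishes on $W_{\xi,m}$ for a set of indices $m$ in $p_\xi$, which gives (a). For $m=m(\xi,M,t)$ we have
\[
r(t)=\psi_r(Md_\xi(m))=\psi_r(Mf_\xi(m))+\psi_r(Me_\xi).
\]
Together with (a), this gives (b).

\medskip
\emph{Step 2: almost all guesses survive.} By Lemma~\ref{guess}, there are a regular uncountable $\theta\leq\cc$ and a stationary set $\Sigma\subseteq\theta$ of limit ordinals such that
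\begin{equation}\label{agree}
\Psi_i=\psi_{r_i}\quad\text{on }\hull A^{n+1}\qquad(i\in\Sigma).
\end{equation}
For $\xi\in S$, let $N_\xi$ be the set of $i\in\Sigma$ for which $\Phi_i$ and $\psi_{r_i}$ differ somewhere on $\hull{B_\xi}^{n+1}$. We prove by induction on $\xi\in S$ that $N_\xi$ is non-stationary in $\theta$.

Put $\Sigma'=\Sigma\setminus\bigcup_{\eta\in S\cap\xi}N_\eta$. Since $S$ is countable, $\Sigma\setminus\Sigma'$ is non-stationary by the induction hypothesis. Let $i\in\Sigma'$. Recall that $\Phi_i=\Psi_i$ on $V_0^{n+1}$. By \eqref{agree} and the definition of $\Sigma'$, the characters $\Phi_i$ and $\psi_{r_i}$ agree on $(\hull A\cap V_\xi)^{n+1}$. In particular,
\begin{equation}\label{onf}
\Phi_i(Mf_\xi(m))=\psi_{r_i}(Mf_\xi(m))\qquad\text{for all $M$ and $m$.}
\end{equation}
By \eqref{limit} and (a), they also agree at every $Me_\xi$.

Now let $\varepsilon_i$, $h_i$, $Y_i$, and $T$ be the objects from stage $\xi$, and fix $M\neq0$. The sequence $f_\xi$ lies in $E_\xi$ and the $r_i$ are distinct. Hence \eqref{onf} and (b) show that the elements $\varepsilon_i(M)$, $i\in\Sigma'$, are pairwise distinct. By \eqref{agree} and (b), so are the elements $h_i(M)$, $i\in\Sigma'$. Apply Lemma~\ref{fodor} to the sequences $(Y_i)_{i<\theta}$ and $(T(Y_i))_{i<\theta}$, for each of the finitely many $M\neq0$. We find that \eqref{good} holds for all $i\in\Sigma'$ outside a non-stationary set.

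For such $i$, equations \eqref{obey} and \eqref{agree} show that $\Phi_i$ and $\psi_{r_i}$ agree at every $Md_\xi(m)$. By \eqref{block}, $i\notin N_\xi$. This completes the induction.

Finally, choose $i\in\Sigma\setminus\bigcup_{\xi\in S}N_\xi$. Then $\Phi_i=\psi_{r_i}$ on $\hull A^{n+1}$, and therefore $\Phi_i(w)=1$.
\end{proof}

\subsection{Properties of the Group}

\begin{proof}[Proof of Theorem \ref{ThA}]
If $0\neq v\in V$, then $(v,0,\dots,0)\notin L$. By Proposition~\ref{separate}, $x_{i,0}(v)=1$ for some $i$. Hence $G$ is Hausdorff. Below we use the fact that invertible $n\times n$ matrices over $\F$ act on $G^n$ by topological automorphisms.

\medskip
\emph{$G^n$ is countably compact.} Let $u$ be a sequence in $G^n$. Passing to a subsequence, assume that for each $a\in\F^n$ the sequence $au$ is either constant or injective. The vectors $a$ for which it is constant form a subspace, say of codimension $s$. If $s=0$, then $u$ is constant.

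Otherwise, after a linear change of coordinates, $u(m)=(u'(m),c)$, where $c\in V^{n-s}$ is fixed and $u':\omega\to V^s$ satisfies the hypothesis of Lemma~\ref{free}(1). Let $f$ be a free subsequence of $u'$. Together with the subgroup that it generates, $f$ forms a task, so $f=f_\xi$ for some $\xi$. By Lemma~\ref{tasks}(1), $(e_\xi,c)$ is a cluster point of $u$.

\medskip
\emph{$G$ has no non-trivial convergent sequences.} Every injective sequence in $G$ has a free subsequence $f$. There are $\xi\neq\eta$ with $f=f_\xi=f_\eta$. Thus the sequence has two distinct cluster points, $e_\xi$ and $e_\eta$.

\medskip
\emph{$G^n$ belongs to $\CSS$.} Let $C$ be a closed subgroup of $G^n$. Since $w(G^n)\leq\cc$, it has a dense subgroup $E$ with $|E|\leq\cc$. The set
\[
\Lambda=\{a\in\F^n:aE\text{ is finite}\}
\]
is a subspace, say of codimension $s$. The subgroup
\[
E'=\{v\in E:av=0\text{ for all }a\in\Lambda\}
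\]
has finite index in $E$. Hence $C$ is a finite union of cosets of $\overline{E'}$, and it suffices to show that $\overline{E'}$ is separable.

If $s=0$, then $E'$ is trivial. Otherwise, after a linear change of coordinates, $\Lambda=\{0\}^s\times\F^{n-s}$ and $E'=E''\times\{0\}$ with $E''\leq V^s$. Since $E'$ has finite index in $E$, the group $aE''$ is infinite for every non-zero $a\in\F^s$. By Lemma~\ref{free}(2), $E''=E_\xi$ for some $\xi$. Its closure is separable by Lemma~\ref{tasks}(2).

\medskip
\emph{$G^{n+1}$ has a closed subgroup of density $\cc$.} By Proposition~\ref{separate}, $L$ is closed in $G^{n+1}$. Clearly $|L|=\cc$. For $\gamma<\cc$, the continuous character $w\mapsto x_{\gamma+1,0}(w_0)$ takes the value $1$ at $\ell_\gamma$ and vanishes at every other $\ell_\delta$. A subset of $L$ of cardinality less than $\cc$ lies in the span of fewer than $\cc$ generators, and hence in the kernel of one of these characters. It is therefore not dense in $L$. Thus $d(L)=\cc$.
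\end{proof}

\section{Strongly Separable Groups}\label{s3}

Throughout this section, $\kappa=2^{\omega_1}=\cc^{\omega_1}$. As in \cite{LT}, we make closed subgroups separable by choosing points from countable $\pi$-networks. The recursions have length $\kappa$, so we must ensure that every step offers $\kappa$ choices.

\subsection{Proof of Theorem \ref{ThB}}

Put $P=\T^{\omega_1\times\omega}$ and $K=P\times\T^{\omega_1}$, and let $\pi:K\to P$ be the projection. Fix pairwise distinct reals $\rho_\gamma$, $\gamma<\omega_1$, and define a continuous homomorphism
\[
\varphi:\R^\omega\to P,\qquad\varphi(t)(\gamma,m)=\rho_\gamma t_m+\mathbb Z.
\]
Since the map $\R\to\T$ is countable-to-one, we have:
\begin{enumerate}
\item[$(*)$] if $t_m\neq0$, then $\varphi(t)$ takes uncountably many values on each uncountable subset of $\omega_1\times\{m\}$.
\end{enumerate}
Let $B\leq P$ consist of the functions with countable range, and put $B'=B+\varphi(\R^\omega)$. The group $P/B$ is torsion-free and divisible, and $B'/B$ is divisible. Hence $P/B'$ is a vector space over $\Q$.

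Call a closed subgroup $D$ of $K$ \emph{thick} if $\pi(D)$ projects onto $\T^I$ for some $m<\omega$ and some uncountable $I\subseteq\omega_1\times\{m\}$.

\begin{lemma}\label{thick}
If $D$ is thick, then the image of $\pi(D)$ in $P/B'$ has cardinality $\kappa$.
\end{lemma}

\begin{proof}
Let $m$ and $I$ be as in the definition. Partition $I$ into uncountable sets $I_*$ and $I_\nu$, $\nu<\omega_1$, and fix an injection $b:I\to\T$. For $Z\subseteq\omega_1$, choose $y_Z\in\pi(D)$ that equals $b$ on $\bigcup_{\nu\in Z}I_\nu$ and vanishes on the rest of $I$.

Suppose that $y_Z-y_{Z'}=\varphi(t)+z$ with $z\in B$. Restricting to $I_*$ and using $(*)$, we get $t_m=0$. Then $y_Z-y_{Z'}$ has countable range on $I$, which forces $Z=Z'$. So the image has at least $\kappa=|P|$ elements.
\end{proof}

\begin{lemma}\label{network}
Let $C$ be a closed subgroup of $K$ with $\pi(C)\not\subseteq B$. Then $C$ has a countable $\pi$-network consisting of cosets of thick subgroups.
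\end{lemma}

\begin{proof}
Choose $c\in C$ with $\pi(c)\notin B$. For some $m$, the function $\pi(c)$ takes uncountably many values on $\omega_1\times\{m\}$. The torsion subgroup of $\T$ is countable, so there is an uncountable $I\subseteq\omega_1\times\{m\}$ such that the values $\pi(c)(j)$, $j\in I$, are independent over $\mathbb Z$. The corresponding coordinate characters $\chi_j\in\widehat C$ are then independent too. Extend them to a basis of $\widehat C\otimes\Q$.

Partition $I$ into uncountable sets $I_k$, $k<\omega$. Let $X_k$ consist of those $\chi\in\widehat C$ whose coefficient at $\chi_j$ is zero for every $j\in\bigcup_{l\geq k}I_l$. These subgroups increase, and their union is $\widehat C$. Their annihilators $C_k\leq C$ therefore decrease and have trivial intersection. By compactness, every neighbourhood of $0$ in $C$ contains some $C_k$.

The characters $\chi_j$, $j\in I_k$, remain independent in $\widehat{C_k}=\widehat C/X_k$. By duality, $\pi(C_k)$ projects onto $\T^{I_k}$, so $C_k$ is thick. As a compact group of weight at most $\cc$, the group $C$ has a countable dense set $\{c_l:l<\omega\}$. The cosets $c_l+C_k$ form the required $\pi$-network.
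\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Since $A$ is uncountable and torsion-free, it contains independent elements $t^\gamma$, $\gamma<\omega_1$. Let $u^\gamma\in\T^{\omega_1}$ have support $\{\gamma\}$, and put
\[
L=\hull{(\varphi(t^\gamma),u^\gamma):\gamma<\omega_1}\leq K.
\]
Every countable subset of $L$ vanishes at some coordinate of the second factor, whereas $L$ vanishes at none. Hence $L$ is not separable.

We have $|\widehat K|=\omega_1$ and $|K|=\kappa$. Thus all cosets of thick subgroups can be listed as $N_\alpha$, $\alpha<\kappa$. Using Lemma~\ref{thick}, choose recursively $h_\alpha\in N_\alpha$ so that the elements $\pi(h_\alpha)+B'$ are linearly independent over $\Q$. This is possible because the span of the earlier choices has cardinality less than $\kappa$. Put
\[
H=L+\hull{h_\alpha:\alpha<\kappa}.
\]
By independence, $H\cap\pi^{-1}(B')=L$. By $(*)$ and the independence of the $t^\gamma$, it follows that $H\cap\pi^{-1}(B)=\{0\}$.

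Every non-empty $G_\delta$-subset of $K$ contains a coset of a thick subgroup, and so meets $H$. A $G_\delta$-dense subgroup of a compact group is pseudocompact \cite{CR}, so $H$ is pseudocompact.

Let $F$ be a non-trivial closed subgroup of $H$, and let $C$ be its closure in $K$. Then $\pi(C)\not\subseteq B$. The group $F=H\cap C$ meets every member of the $\pi$-network from Lemma~\ref{network}, and is therefore separable. Thus $H\in\CSS$. However, the closed subgroup
\[
\{(t,h)\in A\times H:\varphi(t)=\pi(h)\}
\]
projects onto $L$, so it is not separable. This proves the first assertion.

Strong separability passes to closed subgroups and to continuous homomorphic images \cite[Proposition~2.4]{LT}. The inclusion $[0,1]\to\R$ extends to a continuous homomorphism of the free topological group on $[0,1]$ onto $\R$. This gives (1).

For (2), let $G$ be locally compact with identity component $G_0$. A strongly separable group is clearly separable. If $G_0$ is not compact, then it contains a closed copy of $\R$ by Iwasawa's structure theorem \cite{Iw}, so $G$ is not strongly separable.

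Conversely, suppose that $G$ is separable and $G_0$ is compact. Van Dantzig's theorem, applied to $G/G_0$, yields a compact open subgroup of $G$. This subgroup is separable and has countable index. Any group with a separable compact subgroup of countable index is strongly separable \cite[Theorem~2.5]{LT}.
\end{proof}

\subsection{Factors with a Countable Network}

In contrast with Theorems~\ref{ThA} and~\ref{ThB}, we have the following positive result.

\begin{proposition}\label{cosmic}
If $G\in\CSS$ is countably compact and the topological group $H$ has a countable network, then $G\times H\in\CSS$.
\end{proposition}

\begin{proof}
Let $C$ be a closed subgroup of $G\times H$, and let $D$ be its projection to $H$. Fix a countable network of $H$ closed under finite intersections. Choose a countable $D_0\subseteq D$ that meets every member of the network which meets $D$. Then every point of $D$ is the limit of a sequence in $D_0$.

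The group $C_0=C\cap(G\times\{e\})$ is separable. Let $F$ be the closed subgroup generated by $C_0$ and one point of $C$ above each point of $D_0$. Then $F$ is separable, and we claim that $F=C$.

Given $(g,h)\in C$, choose $(g_k,h_k)\in F$ with $h_k\to h$. If $g'$ is a cluster point of $(g_k)$, then $(g',h)\in F$. Since $(g',h)^{-1}(g,h)\in C_0\subseteq F$, we get $(g,h)\in F$.
\end{proof}

\subsection{Proof of Theorem \ref{ThC}}

We follow \cite{LT}. The one change is to leave out the metrizable closed subspaces, which need no attention.

\begin{proof}[Proof of Theorem \ref{ThC}]
Let $\mathbb K$ be $\F$ or $\R$. Choose $J\subseteq\R$ of cardinality $\omega_1$ that meets every open interval in an uncountable set. Put $\Pi=\mathbb K^J$, and let $\sigma$ be the subspace of finitely supported functions. It is $\sigma$-compact, non-separable, and of dimension $\omega_1$.

Every closed subspace of $\Pi$ is the annihilator of a subspace of $\mathbb K^{(J)}$. Hence there are at most $\kappa$ closed subspaces, and each is either second countable or topologically isomorphic to $\Pi$. Moreover, $\dim\Pi=|\Pi|=\kappa$ by the Erd\H{o}s--Kaplansky theorem.

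List as $N_\alpha$, $\alpha<\kappa$, the cosets of all closed subspaces isomorphic to $\Pi$. Choose recursively $y_\alpha,z_\alpha\in N_\alpha$ so that all these vectors are linearly independent modulo $\sigma$. This is possible because a subspace of dimension less than $\kappa$ contains no $N_\alpha$. Let $Y$ be spanned by $\sigma$ and the $y_\alpha$, and let $Z$ be spanned by $\sigma$ and the $z_\alpha$. Then $Y\cap Z=\sigma$, so the diagonal of $\Pi\times\Pi$ meets $Y\times Z$ in a closed copy of $\sigma$.

Consider the subsets of $\Pi$ obtained by prescribing constant values, taken from the prime field of $\mathbb K$, on finitely many disjoint bounded intervals with rational endpoints. They form a countable $\pi$-network of $\Pi$, and each is a coset of a closed subspace isomorphic to $\Pi$. Thus every non-metrizable closed subspace $C$ of $\Pi$ has a countable $\pi$-network consisting of sets $N_\alpha$. It follows that $Y\cap C$ and $Z\cap C$ are separable. The same is true when $C$ is second countable. Hence all closed subspaces of $Y$ and $Z$ are separable.

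Finally, $Y$ and $Z$ project onto $\mathbb K^I$ for every countable $I\subseteq J$, since the fibres of this projection are among the $N_\alpha$. For $\mathbb K=\F$, they are therefore pseudocompact \cite{CR}. For $\mathbb K=\R$, they are pseudocomplete, because this holds for every subspace of a power of $\R$ that projects onto all countable subproducts \cite[Theorem~1.9]{LT}.
\end{proof}

The closed subgroup in Theorem~\ref{ThA} is cut out by relations among $n+1$ coordinates, so the construction does not directly cover the first infinite power.

\begin{question}
Is there a countably compact group $G$ such that $G^n\in\CSS$ for every $n<\omega$, but $G^\omega\notin\CSS$?
\end{question}

\end{document}
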